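# Point identification of vaccine waning from two survival curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** When vaccine efficacy falls during a trial, the cause may be waning protection, depletion of susceptible participants, or immunity acquired from harmless exposures. The survival curves of a two-arm trial are widely held to be unable to separate these causes, and they have so far given only bounds on the challenge effect, a causal measure of waning. We show that the two curves suffice when the unmeasured force of infection is irregular in time and the response to controlled challenge is smooth. With heterogeneity and natural immunity otherwise unrestricted, the rate of waning among those at risk is identified at every time where the placebo hazard is not smooth. At all other times it can be completely undetermined. If the hazard is nowhere smooth, the entire challenge effect is point identified when it is analytic in time or, without natural immunity, when individual waning curves solve a common unknown differential equation. For diffusion-driven epidemics, we estimate the waning rate with error $n^{-1/2+\varepsilon}$ for any $\varepsilon>0$. The challenge effect is estimated at the same rate under a finite-rank condition that covers both leaky and all-or-nothing waning.

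## 1. Introduction

There are three standard ways to address depletion of susceptibles in studies of waning. The first is to specify a parametric model for heterogeneity (Smith et al., 1984; Kanaan and Farrington, 2002). The second is to collect other data, by vaccinating before the season begins (Lipsitch et al., 2019) or by recording infections that the vaccine does not target (Ashby et al., 2025). The third is partial identification. Janvin and Stensrud (2025) defined waning through a hypothetical trial in which participants are isolated and then challenged, and they derived sharp bounds on the resulting *challenge effect*. These bounds can be wide, and they tend to $(-\infty,1]$ as their second time interval shrinks to a point.

Halloran et al. (1997) posed the problem of telling apart the causes of time-varying efficacy. For conventional trials, recent conclusions have been largely negative. Musta and Mooij (2025) exhibit survival curves that are compatible both with waning in everyone and with waning in no one. Perényi et al. (2025) regard point identification as impossible and instead test a sharp null hypothesis with an all-or-nothing interpretation. Fay et al. (2026) review the homogeneity needed to read waning from hazard ratios.

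We give a positive answer based on the fine structure of the two curves. Waning advances with time, whereas depletion and natural immunity advance with exposure. When exposure fluctuates, these clocks run at different speeds, and the placebo arm records the second one. The dependence of spurious waning on cumulative exposure is familiar (see, e.g., Gavish et al., 2026). Our contribution is to show that it yields non-parametric identification from one trial in one epidemic, to determine when it does so, and to attain a nearly parametric rate. Our assumptions are not nested with those of Janvin and Stensrud: we allow natural immunity, but we add a continuous-time exposure model and smoothness.

Several ideas come from other fields. Econometricians separate duration dependence from frailty using covariates (Elbers and Ridder, 1982), time-varying covariates (Brinch, 2007) or policy shocks (van den Berg et al., 2020). Those arguments compare groups with different observed covariate paths, whereas we have one unobserved exposure path. In control theory, a single generic known input can identify an analytic system (Sussmann, 1979; Wang and Sontag, 1995). Our estimator uses the Chen–Fliess expansion (Fliess, 1981). Lemmas 2 and 3 adapt the uniqueness and stability arguments for rough paths of Friz and Shekhar (2013) and Hairer and Pillai (2013).

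### 1.1. Motivating example: malaria vaccines

The investigators of the RTS,S/AS01 trial named waning, natural immunity, and heterogeneity of exposure or of vaccine response as possible reasons for their non-proportional hazards (RTS,S Clinical Trials Partnership, 2012). In synthetic data resembling that trial, efficacy fell from 0.57 in months 1–5 to 0.17 in months 6–10. The estimated bounds on the later challenge effect were $[-0.52,\,0.59]$ (Janvin and Stensrud, 2025, Appendix H). They allow both total loss of protection and no loss, and a larger sample would not narrow them. Could the full survival curves of such a trial settle the matter?

## 2. Observed data structure

Participants are randomized to vaccine ($A=1$) or placebo ($A=0$) and followed over $[0,\tau]$, subject to independent censoring. We work within a stratum whose members share a community and an enrolment date. Transmission between participants is assumed negligible.

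Let $Y_t$ indicate that the outcome has occurred by time $t$. The observed law determines
$$S_a(t)=P(Y_t=0\mid A=a),\qquad x_a=-\log S_a,\qquad h_a=x_a',\qquad R=h_1/h_0 .$$
Conventional efficacy is $\mathrm{VE}^{\rm obs}(t)=1-R(t)$. We do not observe exposures, community prevalence or repeat episodes. Throughout, "smooth" means infinitely differentiable up to the boundary.

## 3. Questions and estimands of interest

Take the members of arm $a$ who are at risk at time $t$, isolate them until $u\ge t$, and then challenge them once. Let $\rho_a(t,u)$ be their risk of the outcome, and put $r(t,u)=\rho_1(t,u)/\rho_0(t,u)$. The challenge effect in continuous time is
$$\mathrm{VE}^{\rm challenge}(u)=1-r(0,u).$$

**Definition 1 (Waning rate).** The waning rate at time $t$ is
$$w(t)=\partial_u\log r(t,u)\big|_{u=t}.$$

Within each arm, $w(t)$ compares an immediate challenge with a slightly delayed challenge of the *same people*. Nobody is exposed during the delay, so there is no depletion and no new natural immunity. A positive value means that protection is being lost.

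### 3.1. Exposure interventions

For a schedule $\sigma=(t_1\le\dots\le t_k)$, let $Y^{a,\sigma}$ indicate the outcome under treatment $a$, challenges at the times in $\sigma$, and isolation otherwise. Write $q_a(\sigma)=P(Y^{a,\sigma}=0)$. Exposure is necessary for the outcome, so $q_a(\emptyset)=1$. A later challenge cannot undo the outcome, so $q_a(\sigma,u)\le q_a(\sigma)$. A harmless challenge may change the response to later ones in any way.

**Assumption 1 (Common force of infection).** A participant's contact times form a Poisson process $N$ with unknown intensity $\lambda$. The process $N$, the treatment and the collection of potential outcomes are mutually independent. Writing $N_t$ for the schedule of contacts up to $t$, we have $Y_t=Y^{A,N_t}$. The function $\lambda$ is right-continuous with left limits, continuous at $\tau$, and bounded away from zero.

If the epidemic is random, we condition on its path. Put $\Lambda(t)=\int_0^t\lambda$. Assumption 1 gives
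$$S_a(t)=E[q_a(N_t)]\ge e^{-\Lambda(t)},\qquad \rho_a(t,u)=1-\frac{E[q_a(N_t,u)]}{S_a(t)}. \tag{1}$$

Participants need not be equally exposed. Suppose that a contact at $t$ is an actual exposure with a participant-specific probability $C(t)$. This gives the usual product of prevalence, contact rate and transmission probability (Tsiatis and Davidian, 2022). We absorb $C$ into the potential outcomes, so that a challenge means release into the infectious environment. If $C$ is unaffected by treatment and independent of the response to exposure, as Janvin and Stensrud assume, then $E[C(u)]$ cancels from $r(0,u)$. We then recover the challenge effect of a controlled inoculum.

**Assumption 2 (Positivity).** $\rho_a(t,u)>0$ for $a\in\{0,1\}$ and $0\le t\le u\le\tau$.

## 4. Identification

### 4.1. Identification assumptions

**Assumption 3 (Smooth challenge responses).** For each $k\ge1$, $q_a$ is smooth on $\{0\le t_1\le\dots\le t_k\le\tau\}$. Its partial derivatives of order $j$ are bounded by $C_j^{\,k}$, for constants $C_j$.

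This assumption concerns population risks, so individual immune states may jump. It holds in every finite-state Markov model of immunity with smooth transition rates, whatever a harmless contact does to the state (Appendix E).

A *model* is a triple $(\lambda,q_0,q_1)$ satisfying Assumptions 1–3. Two models are *equivalent* if they give the same $S_0$ and $S_1$. A quantity is *identified* if all equivalent models agree on it.

Let $\Sigma$ be the set of times in $[0,\tau]$ that have no neighbourhood on which $h_0$ is smooth.

**Assumption 4 (Rough placebo hazard).** $\Sigma=[0,\tau]$.

Assumption 4 is a property of the observed law. It holds almost surely when $\log\lambda$ is a non-degenerate Itô process (Appendix E), as in epidemic models with a diffusing transmission rate (Dureau et al., 2013).

### 4.2. Identification results

In every model, $w$ is Lipschitz, and there is a Lipschitz function $\gamma$ such that
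$$(\log R)'(t)=w(t)+h_0(t)\gamma(t). \tag{2}$$
Here derivatives are taken from the right. The second term collects depletion and natural immunity, and it inherits the irregularity of $h_0$.

**Theorem 1 (When the waning rate is identified).** *Suppose Assumptions 1–3 hold.*

*(i) If $t\in\Sigma$, then $w(t)$ is identified.*

*(ii) Suppose $t\in(0,\tau)\setminus\Sigma$ and every contact carries some risk, in the sense that $q_a(\sigma,u)\le(1-c)q_a(\sigma)$ for some $c>0$ and all $a,\sigma,u$. Then the identified set of $w(t)$ is the whole real line, and $\mathrm{VE}^{\rm challenge}(t)$ is not identified.*

Appendix A proves (2) and part (i), and Appendix B proves part (ii). In the simplest case, $h_0$ jumps from $h^-$ to $h^+$ at $t$, and the slope of $\log R$ changes from $s^-$ to $s^+$. Then
$$w(t)=\frac{h^+s^--h^-s^+}{h^+-h^-}. \tag{3}$$

The separation in (2) can be repeated. Call a family of continuous functions *closed* if each member can be written as
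$$f(t)=f(0)+\int_0^t(f_1+h_0f_2) \tag{4}$$
with $f_1,f_2$ in the family. Let $\mathcal A$ be the union of all closed families. Appendix A shows that $x_1,R\in\mathcal A$, and that under Assumption 4 the pair $f_1,f_2\in\mathcal A$ is unique. We then write
$$\mathsf Tf=f_1,\qquad \mathsf Df=f_2$$
for the *time* and *dose* derivatives of $f$. These operators depend only on the observed function $h_0$.

**Theorem 2 (Identification allowing natural immunity).** *Under Assumptions 1–4,*
$$\partial_u^k r(t,u)\big|_{u=t}=\mathsf T^kR(t)\qquad\text{for all }k\ge0\text{ and }t\in[0,\tau].$$
*Hence the challenge effect is point identified on $[0,\tau]$ among models in which it is a real analytic function of time.*

The proof is in Appendix A. Only the target curve needs to be analytic. For example, the theorem covers all compartmental models of immunity with constant transition rates, without specifying the compartments, their number, or the boosting mechanism.

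### 4.3. Individual waning curves

The second conclusion of Theorem 2 extrapolates in time. Without natural immunity we can avoid this, and we can also recover the heterogeneity itself.

**Assumption 5 (No natural immunity and no waning of placebo).**
$$q_0(t_1,\dots,t_k)=E[(1-Z)^k],\qquad q_1(t_1,\dots,t_k)=E\prod_{i=1}^k\{1-X(t_i)\}.$$
Here $Z\in[0,1]$ is a random variable. The random function $X:[0,\tau]\to[0,1]$ is smooth, and each of its derivatives is bounded by a non-random constant.

Thus $Z$ and $X(t)$ are an individual's risks per contact under placebo and vaccine. Their laws are otherwise arbitrary. Put $W(t)=\exp(-\int_0^t\lambda X)$. Expectation among vaccine recipients at risk at $t$ is $E_t[\,\cdot\,]=E[W(t)\,\cdot\,]/S_1(t)$.

**Theorem 3 (Identification without analyticity).** *Among models satisfying Assumptions 1–5, the following hold.*

*(i) The identified function $w$ vanishes on an open interval if and only if $X$ is almost surely constant on that interval.*

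*(ii) If $w\not\equiv0$, then $\lambda E[Z]$ and the law of $Z/E[Z]$ are identified. For every $t$, so is the joint law of $(X(t),X'(t),X''(t),\dots)/E[Z]$ among vaccine recipients at risk.*

*(iii) Suppose that in the true model, almost surely,*
$$X^{(m)}(t)=\Phi\big(t,X(t),\dots,X^{(m-1)}(t)\big)\quad\text{for all }t, \tag{5}$$
*for some unknown $m\ge1$ and unknown locally Lipschitz $\Phi$. Then $\mathrm{VE}^{\rm challenge}$ is point identified on $[0,\tau]$.*

*(iv) Suppose instead that $X$ is almost surely non-decreasing. Then, for $t_1<t_2$,*
$$\int_{t_1}^{t_2}\frac{S_1(t)E_t[X'(t)]}{E[Z]}\,dt\ \le\ \mathrm{VE}^{\rm challenge}(t_1)-\mathrm{VE}^{\rm challenge}(t_2)\ \le\ \int_{t_1}^{t_2}\frac{S_1(t)E_t[X'(t)e^{\Lambda(t)X(t)}]}{E[Z]}\,dt .$$
*Both bounds are identified, and the lower bound is positive whenever the challenge effect wanes from $t_1$ to $t_2$.*

The proof is in Appendix C. Condition (5) says that a person's susceptibility and finitely many of its derivatives determine its later course. The case $m=1$ describes waning curves of any shape that do not cross, and larger $m$ allows crossing. Competing models are not required to satisfy (5). Appendix C also shows that the condition cannot simply be dropped.

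At $t=0$, part (ii) gives the baseline distribution of susceptibility in each arm. It therefore shows whether a waning vaccine starts out leaky or all-or-nothing.

## 5. Estimation

Let $\hat x_0,\hat x_1$ estimate the cumulative hazards, with $\hat x_0$ continuous and non-decreasing. Our results are deterministic on the event
$$\mathcal E=\Big\{\max_a\sup_{t\le\tau}|\hat x_a(t)-x_a(t)|\le\delta\Big\}.$$
Suppose there are $n$ participants, with positive probability of being under observation at $\tau$ in each arm. Nelson–Aalen estimators, interpolated linearly on a grid of mesh $1/n$, then have uniform error $O_P(n^{-1/2})$ (Andersen et al., 1993, Section IV.1). Hence $P(\mathcal E)\to1$ for $\delta=n^{-1/2}\log n$. With complete follow-up, the Dvoretzky–Kiefer–Wolfowitz inequality provides a $\delta$ with any prescribed finite-sample probability.

For a word $v=v_1\cdots v_k$ in the letters $\mathsf T,\mathsf D$, write $|v|=k$ and $vf=v_1(\cdots(v_kf))$. Thus $\mathsf Dx_1=R$ and $\mathsf{TD}x_1=wR$. If Assumption 4 fails, we define $vx_1$ by applying the chain rule to the model equations (A.1); these two identities still hold.

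Put $z_{\mathsf T}(y)=y$ and $z_{\mathsf D}=x_0$, and define
$$J_v(t,u)=\int_{t<y_1<\dots<y_k<u}dz_{v_1}(y_1)\cdots dz_{v_k}(y_k),\qquad J_\emptyset=1.$$
Let $\hat J_v$ be the same integral with $\hat x_0$ in place of $x_0$.

We regress $\hat x_1$ locally on these integrals. Fix $\tau_0<\tau$, an order $s\ge2$, and a bound $K\ge\max_{|v|\le s+1}\|vx_1\|_\infty$. Use the bandwidth $b=\delta^{1/(s+1)}$, and suppose $b\le\min(1,\tau-\tau_0)$. For $t\le\tau_0$, put
$$\ell_t=b+2\{\hat x_0(t+b)-\hat x_0(t)\}+2\delta,\qquad \epsilon_t=\delta+2K(1+\ell_t)e^{\ell_t}\delta+K\ell_t^{s+1}.$$
Let $\mathcal C_t$ be the set of vectors $(c_v)_{|v|\le s}$ satisfying the linear inequalities
$$|c_v|\le K,\qquad \Big|\hat x_1(u)-\sum_{|v|\le s}c_v\hat J_v(t,u)\Big|\le\epsilon_t\quad\text{for all }u\in[t,t+b].$$

**Assumption 6 (Quantitative roughness).** There is $H\in(0,1)$ such that, for every $\eta>0$, some $C_\eta\ge1$ satisfies
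$$C_\eta^{-1}|I|^{H+\eta}\le\operatorname{osc}_I h_0\le C_\eta|I|^{H-\eta}\qquad\text{for all intervals }I\subset[0,\tau],$$
where $\operatorname{osc}_If=\sup_If-\inf_If$.

This implies Assumption 4. It holds almost surely, with $H=1/2$, for the diffusion-driven epidemics of Appendix E. The procedure does not use $H$.

**Theorem 4 (Confidence bands).** *Suppose Assumptions 1–3 hold. On $\mathcal E$, for all $t\le\tau_0$:*

*(i) $\mathcal C_t$ contains the true vector $(vx_1(t))_{|v|\le s}$.*

*(ii) Under Assumption 6, every $c\in\mathcal C_t$ satisfies*
$$|c_v-vx_1(t)|\le C\delta^{1-2|v|/(s+1)}\qquad(1\le|v|\le s),$$
*where $C$ depends only on $s$, $K$, $H$, $(C_\eta)$ and $\sup h_0$.*

The proof is in Appendix D. By (i), the values $c_{\mathsf{TD}}/c_{\mathsf D}$ over $c\in\mathcal C_t$ with $c_{\mathsf D}>0$ form a simultaneous confidence band for $w$. The band is valid whether or not the hazard is rough. By (ii), its width is $O_P(n^{-1/2+\varepsilon})$ once $s+1>2/\varepsilon$. Rejecting when the band excludes zero gives a test of no waning that allows leaky protection, heterogeneity and natural immunity.

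To estimate the challenge effect itself, define the operators
$$\mathsf D_0=\mathsf D,\qquad \mathsf D_{j+1}=\mathsf T\mathsf D_j-\mathsf D_j\mathsf T .$$
For a given $d\ge1$, let $g_k=(\mathsf T^kR,\ \mathsf D_0\mathsf T^kR,\dots,\mathsf D_{d-1}\mathsf T^kR)^\top$.

**Assumption 7 (Finite rank).** There are unknown smooth functions $\beta_0,\dots,\beta_{d-1}$ such that every curve $u\mapsto r(t,u)$ solves
$$y^{(d)}(u)=\sum_{k<d}\beta_k(u)y^{(k)}(u). \tag{6}$$
The matrix $G=(g_0,\dots,g_{d-1})$ has rank $d$ at every time.

**Proposition 1.** *Under Assumptions 1–4, Assumption 7 holds in each of the following cases.*

*(a) Multiplicative waning, with $d=1$. Given a latent type $U$ and harmless earlier contacts $\sigma$, a contact at $u$ has risk $\theta_a(u)V_a(\sigma,U)$. Here $\theta_a$ is smooth and positive, and $V_a$ is arbitrary.*

*(b) Individual waning shapes. Assumption 5 holds with $X(t)=\sum_{i=1}^dZ_i\theta_i(t)$. The $\theta_i$ are smooth with non-vanishing Wronskian, and $(Z_1,\dots,Z_d)$ is not concentrated on a proper linear subspace.*

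*(c) All-or-nothing waning, with $d=2$. The risk per contact is $Z$ under placebo and $Z\,1\{t\ge V\}$ under vaccine. The time $V\ge0$ is independent of $Z$, and its distribution function $\Gamma$ is smooth on $[0,\tau]$ with $\Gamma(0)>0$ and $\Gamma'>0$.*

All the functions and distributions in these cases are unknown. The proof is in Appendix E.

The estimator has three steps.

1. Choose a point of $\mathcal C_t$ for each $t$ in a grid of mesh $\delta$ starting at $0$. Use these points to form piecewise constant estimates $\hat G$ and $\hat g_d$.
2. Solve $\hat G\hat\beta=\hat g_d$ by least squares.
3. Solve (6) with coefficients $\hat\beta$ and with initial values $y^{(k)}(0)=c_{\mathsf T^k\mathsf D}$ taken from the point chosen in $\mathcal C_0$. Report $\widehat{\mathrm{VE}}^{\rm challenge}=1-y$.

**Theorem 5 (Estimation of the challenge effect).** *Suppose Assumptions 1–3, 6 and 7 hold, and $s\ge4d+2$. There is a constant $C$ such that, on $\mathcal E$ and for all small $\delta$,*
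$$\sup_{u\le\tau_0}\big|\widehat{\mathrm{VE}}^{\rm challenge}(u)-\mathrm{VE}^{\rm challenge}(u)\big|\le C\delta^{1-(4d+2)/(s+1)}.$$
*Thus, for every $\varepsilon>0$, a sufficiently large $s$ gives error $O_P(n^{-1/2+\varepsilon})$. No estimator of $w$ or of the challenge effect has locally uniform error $o_P(n^{-1/2})$, even when $d=1$ and $\lambda$ is known.*

The proof is in Appendix D.

## 6. Example: a lockdown during follow-up

Consider two hypothetical trials satisfying Assumption 5, with $\tau=2$.

- In trial I, $Z$ is $0$ or $1$ with equal probability, $X\equiv Z/4$, and $\lambda=1$. Nobody's protection wanes.
- In trial II, everyone has $Z=1$ and $X(t)=(1+e^t)/\{4(1+e^{t/4})\}$, and $\lambda(t)=1/(1+e^t)$. Everybody's protection wanes.

The trials have the same survival curves. By $t_0=\log4$, observed efficacy has fallen from 0.75 to 0.48, and the slope of $\log R$ is $s^-=0.654$.

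Now let a lockdown halve the force of infection at $t_0$. Its size can be read from the placebo hazard, and (3) becomes $w(t_0)=2s^+-s^-$. In trial I the slope halves, which gives $w(t_0)=0$. In trial II the slope is unchanged, which gives $w(t_0)=0.654$. Both answers are correct, and neither uses knowledge of the heterogeneity.

## 7. Discussion

Whether a conventional trial can separate waning from depletion depends on the epidemic during which it is run. A smooth epidemic can leave the waning rate completely undetermined. An irregular one identifies it, and under the conditions of Theorems 2, 3 or 5 it identifies the whole challenge effect. The model is also falsifiable: it requires the hazard ratio to be Lipschitz even where both hazards jump.

The results have limits. We date the outcome at the contact that causes it, whereas variable incubation periods would blur the fluctuations that we use. A gradual change in circulating strains or inoculum size would be counted as waning. We prove no rate for the challenge effect outside Assumption 7. Finally, the bands require a bound $K$, and our constants grow quickly with $s$. We have not established that the bands are narrow at the event counts of existing trials.

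## Appendix A. Identification of the waning rate

The family $\mathcal A$ is closed, contains all smooth functions, and consists of Lipschitz functions. By the chain rule, the smooth functions of finitely many members of $\mathcal A$ form a closed family, so they also belong to $\mathcal A$. In particular, $\mathcal A$ is an algebra that contains the reciprocals and logarithms of its positive members.

For a multi-index $\alpha=(\alpha_1,\dots,\alpha_j)$, possibly empty, define
$$F_{a,\alpha}(t)=E\big[\partial_{u_1}^{\alpha_1}\cdots\partial_{u_j}^{\alpha_j}q_a(N_t,u_1,\dots,u_j)\big]\Big|_{u_1=\dots=u_j=t}.$$
Then $F_{a,\emptyset}=S_a$. Put $m_a(t)=\rho_a(t,t)$, so that $m_a=1-F_{a,(0)}/F_{a,\emptyset}$. Let $e_i$ be the $i$th unit multi-index.

**Lemma 1.** *In every model, $h_a=\lambda m_a$, each $F_{a,\alpha}$ belongs to $\mathcal A$, and*
$$F_{a,\alpha}'=\sum_{i=1}^jF_{a,\alpha+e_i}+h_0\,\frac{F_{a,(0,\alpha)}-F_{a,\alpha}}{m_0}. \tag{A.1}$$

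*Proof.* Conditioning on the number of contacts gives
$$F_{a,\alpha}(t)=e^{-\Lambda(t)}\sum_{k\ge0}\int_{0<t_1<\dots<t_k<t}(\partial_u^\alpha q_a)(t_1,\dots,t_k,t,\dots,t)\prod_{i=1}^k\lambda(t_i)\,dt_i .$$
Each term is absolutely continuous. By Assumption 3, the $k$th term and its derivative are $O(C^k/k!)$ uniformly in $t$, for some $C$. We may therefore differentiate termwise.

The exponential factor contributes $-\lambda F_{a,\alpha}$. The upper limit of integration contributes $\lambda F_{a,(0,\alpha)}$. The last $j$ arguments contribute $\sum_iF_{a,\alpha+e_i}$.

For $\alpha=\emptyset$ this gives $h_a=\lambda m_a$. Substituting $\lambda=h_0/m_0$ gives (A.1). Since $m_0$ is a positive smooth function of two of the $F_{a,\alpha}$, the smooth functions of finitely many $F_{a,\alpha}$ form a closed family. ∎

**Lemma 2.** *(i) If $h_0$ is smooth on an interval, then so is every member of $\mathcal A$.*

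*(ii) If $f,g\in\mathcal A$ and $f+h_0g=0$ almost everywhere near $t\in\Sigma$, then $f(t)=g(t)=0$.*

*Proof.* If $h_0$ and all members of $\mathcal A$ are $C^k$ on an interval, then by (4) all members of $\mathcal A$ are $C^{k+1}$ there. Induction on $k$ proves (i).

In (ii), one-sided continuity makes the identity hold everywhere near $t$. Suppose $g(t)\ne0$. Then $h_0=-f/g$ on a fixed interval around $t$. On that interval, $h_0$ is $C^k$ whenever all members of $\mathcal A$ are. The same induction, starting from $k=0$, shows that $h_0$ is smooth there. This contradicts $t\in\Sigma$. Hence $g(t)=0$, and then $f(t)=0$. ∎

Under Assumption 4, Lemma 2 shows that the representation (4) is unique. Consequently $\mathsf T$ and $\mathsf D$ are linear and obey the chain rule. They are also *local*: if $f$ vanishes on an open interval, so do $\mathsf Tf$ and $\mathsf Df$.

**Proof of (2) and Theorem 1(i).** By (1),
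$$\rho_a^{[k]}(t):=\partial_u^k\rho_a(t,u)\big|_{u=t}=1\{k=0\}-F_{a,(k)}(t)/F_{a,\emptyset}(t).$$
By (A.1), this function has a representation (4) with $f_1=\rho_a^{[k+1]}$. Since $R=m_1/m_0$, the function $\log R$ has a representation with
$$f_1=\rho_1^{[1]}/m_1-\rho_0^{[1]}/m_0=w.$$
This proves (2), with $w,\gamma\in\mathcal A$.

An equivalent model has the same $R$, $h_0$ and $\mathcal A$. Marking its quantities by tildes, we get $(w-\tilde w)+h_0(\gamma-\tilde\gamma)=0$. Lemma 2 gives $w=\tilde w$ on $\Sigma$. ∎

**Proof of Theorem 2.** We have just shown that $\mathsf T\rho_a^{[k]}=\rho_a^{[k+1]}$. Both $\mathsf T$ and $\partial_u$ obey the chain rule, so induction gives $\mathsf T^kR(t)=\partial_u^kr(t,u)|_{u=t}$. At $t=0$ this identifies the Taylor series of the challenge effect. Two analytic functions on $[0,\tau]$ with the same Taylor series at $0$ coincide. ∎

## Appendix B. Non-identification where the hazard is smooth

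We prove Theorem 1(ii) at a time $t_0$. By Lemma 2(i), $\lambda=h_0/m_0$ is smooth on an open interval $I\subset(0,\tau)$ containing $t_0$.

**Equivalent models.** For each arm, choose a random function $\xi\ge0$ from a finite set of smooth functions, such that
$$E[W_\xi(t)]=e^{-c\Lambda(t)}\quad\text{for all }t,\qquad\text{where } W_\xi(t)=e^{-\int_0^t\lambda\xi}. \tag{B.1}$$
One such choice is $\xi\equiv c$. Take $\kappa\ge1$ with $\xi\le\kappa-1+c$ in both arms. Define a new model with intensity $\kappa\lambda$ and
$$\tilde q_a(t_1,\dots,t_k)=\kappa^{-k}\sum_{B\subset\{1,\dots,k\}}q_a\big((t_i)_{i\in B}\big)\,E\prod_{i\notin B}\{\kappa-1+c-\xi(t_i)\}.$$
Appending a contact multiplies $\tilde q_a$ by at most $\{(1-c)+(\kappa-1+c)\}/\kappa=1$. Thus $\tilde q_a$ is a valid challenge response, and Assumption 3 is inherited.

The Poisson series factorizes over $B$ and its complement, giving
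$$\tilde S_a=e^{-\kappa\Lambda}\cdot e^{\Lambda}S_a\cdot e^{(\kappa-1+c)\Lambda}E[W_\xi]=S_a .$$
The same calculation with one appended challenge gives
$$\kappa\tilde\rho_a(t,u)=\rho_a(t,u)-c+\frac{E[W_\xi(t)\xi(u)]}{E[W_\xi(t)]}. \tag{B.2}$$
Differentiating (B.1) gives $E[W_\xi\xi]=cE[W_\xi]$. Differentiating this identity gives $E[W_\xi\xi']=\lambda E[W_\xi(\xi-c)^2]$. Hence $\partial_u\log\rho_a(t_0,u)|_{u=t_0}$ increases by
$$\Delta=\frac{\lambda\,E[W_\xi(\xi-c)^2]}{m_a\,E[W_\xi]}\bigg|_{t_0}.$$

**Choice of $\xi$.** Let $0<p\le1/3$ and $l=c\inf\lambda/2$. Choose a smooth $\chi$ with compact support in $I$ such that
$$|\chi|\le\tfrac12,\qquad -l/p\le\chi'\le l,\qquad \chi'(t_0)=-l/p,\qquad\chi(t_0)\ne0 .$$
Such a function rises slowly to a small height and then falls steeply through $t_0$. Set
$$\xi=\begin{cases}c-\dfrac{\chi'}{\lambda(1+\chi)}&\text{with probability }p,\\[2ex] c+\dfrac{p\chi'}{\lambda(1-p-p\chi)}&\text{with probability }1-p.\end{cases}$$
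Both functions are smooth and non-negative. The corresponding values of $e^{c\Lambda}W_\xi$ are $1+\chi$ and $1-p\chi/(1-p)$, so (B.1) holds. At each time one of the two functions is at least $c$. Since also $\rho_a\ge c$, (B.2) gives Assumption 2.

The first branch alone gives $\Delta\ge2l^2/\{3p\lambda(t_0)m_a(t_0)\}$, which tends to infinity as $p\to0$. Replacing $\chi$ by $z\chi$ with $0\le z\le1$ gives every intermediate value of $\Delta$. Use this $\xi$ in one arm and $\xi\equiv c$ in the other. Perturbing the vaccine arm raises $w(t_0)$ by any desired amount, and perturbing the placebo arm lowers it by any desired amount.

Finally,
$$E[\xi]-c=\frac{p\chi\chi'}{\lambda(1+\chi)(1-p-p\chi)}\ne0\quad\text{at }t_0 .$$
By (B.2) with $t=0$ and $u=t_0$, the challenge effect at $t_0$ also changes. ∎

## Appendix C. Identification of individual waning curves

We prove Theorem 3. For a polynomial $f$ in $X,X',X'',\dots$, let $M[f](t)=E[W(t)f(t)]$. Then
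$$M[f]'=M[f']-h_0M[Xf]/m_0 .$$
The analogous equation holds for the placebo moments $E[Z^ke^{-\Lambda Z}]$, with the first term absent. Smooth functions of all these moments form a closed family, so they belong to $\mathcal A$.

The operator $\mathsf T$ annihilates $S_1$ and every smooth function of the placebo moments. Hence $\mathsf Tm_0=\mathsf T\mathsf Dm_0=0$, and so $\mathsf D_1m_0=0$. Induction on $j$ gives
$$\mathsf TM[f]=M[f'],\qquad \mathsf D_jM[f]=-M[X^{(j)}f]/m_0. \tag{C.1}$$
Each $\mathsf D_j$ obeys the product rule, because a commutator of derivations is a derivation. Also $R=M[X]/(S_1m_0)$ and $w=M[X']/M[X]$.

**Proof of (i).** If $w=0$ on an open interval, then $M[X']=0$ there. By locality and (C.1),
$$M[(X')^2]=-m_0\mathsf D_1M[X']=0$$
on that interval. Since $W>0$ and paths are smooth, $X'$ vanishes there almost surely. The converse is immediate.

**Proof of (ii).** Let $y=S_1R=M[X]/m_0$, which is observed. Then $\mathsf Ty=M[X']/m_0=wy$. By (C.1),
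$$\mathsf D_1y=-\frac{M[XX']}{m_0^2},\qquad \mathsf D\mathsf Ty=-\frac{M[XX']}{m_0^2}-wy\,\mathsf D\log m_0 .$$
Subtracting gives
$$(\mathsf D_1-\mathsf D\mathsf T)y=wy\,\mathsf D\log m_0. \tag{C.2}$$
Thus $\mathsf D\log m_0$ is identified wherever $w\ne0$, and hence on some interval.

The function $\varphi(z)=-\log E[e^{-zZ}]$ is real analytic with $\varphi'>0$. We have $x_0=\varphi(\Lambda)$ and $m_0=\varphi'(\Lambda)$. Therefore $\log m_0=\mu(x_0)$, where $\mu=\log\varphi'\circ\varphi^{-1}$ is analytic on $[0,x_0(\tau)]$. It follows that $\mathsf D\log m_0=\mu'(x_0)$.

Because $x_0$ is continuous and strictly increasing, (C.2) identifies $\mu'$ on an interval, and so everywhere. Any equivalent model satisfying Assumption 5 therefore has $\tilde m_0=\kappa m_0$ for a constant $\kappa>0$. Hence $\tilde\lambda=\lambda/\kappa$ and $E[\tilde Z]=\kappa E[Z]$.

By (C.1),
$$M[X^{(j_1)}\cdots X^{(j_k)}]=(-m_0\mathsf D_{j_1})\cdots(-m_0\mathsf D_{j_k})S_1 .$$
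So the derivatives of $X$ and of $\tilde X/\kappa$ have the same joint moments among those at risk at each time. These variables are bounded, so their joint laws agree. The identity $E[Z^k]=(-m_0\mathsf D)^kS_0(0)$ gives the same conclusion for $Z$ and $\tilde Z/\kappa$.

**Proof of (iii).** If $w\equiv0$, part (i) shows that every equivalent model satisfying Assumption 5 has constant paths. Its challenge effect is then $1-R(0)$.

Otherwise, apply (ii). Since $\tilde W>0$, the function $\tilde X/\kappa$ satisfies (5) almost surely at each rational time. By continuity it satisfies (5) at all times. At $t=0$ both weights equal one, so $X$ and $\tilde X/\kappa$ have the same law of initial values. Uniqueness for (5) shows that they have the same law of paths. Hence $r(0,u)=E[X(u)]/E[Z]$ is the same in both models.

**Proof of (iv).** We have $E[X'(t)]=S_1(t)E_t[X'(t)/W(t)]$. Monotonicity gives $X'\ge0$ and $1\le1/W(t)\le e^{\Lambda(t)X(t)}$. Dividing by $E[Z]$ and integrating gives the bounds. They are identified by (ii) if $w\not\equiv0$, and they are zero otherwise. The lower bound vanishes only if $X'=0$ almost surely on $[t_1,t_2]$. ∎

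**Condition (5) cannot be dropped.** Let $Z=1/2$, and let $\lambda$ be nowhere smooth. Take non-zero smooth functions $\phi_1,\phi_2$ with values in $[0,1/2]$, supported in $(0,\tau/2)$ and $(\tau/2,\tau)$ respectively. Let $X=\frac12+i\phi_1+j\phi_2$ with probability $p_{ij}>0$, for $i,j\in\{0,1\}$. Put $\omega=\exp(-\int\lambda\phi_1)<1$.

The curve $S_1$ depends on the probabilities only through the sums $p_{i0}+p_{i1}$ and $p_{0j}+\omega p_{1j}$. Add $z(\omega,-\omega,-1,1)$ to $(p_{00},p_{01},p_{10},p_{11})$, for small $z\ne0$. This preserves those sums, but it changes $E[X(u)]$ by $z(1-\omega)\phi_2(u)$.

## Appendix D. Properties of the estimators

The next lemma is a deterministic Norris-type inequality, in the spirit of Hairer and Pillai (2013). Its constant is polynomial in $L$. After rescaling, $L$ will be an arbitrarily small power of $1/b$, and this produces the nearly parametric rate.

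**Lemma 3.** *Fix $s\ge1$ and $0<\alpha\le\theta<1$. There are constants $C,p>0$ with the following property. Let $L\ge1$, and let $\zeta:[0,1]\to\mathbb R$ satisfy $\zeta(0)=0$ and*
$$L^{-1}|I|^\theta\le\operatorname{osc}_I\zeta\le L|I|^\alpha\quad\text{for all intervals }I.$$
*Let $J_v^\zeta$ be the iterated integrals, started at $0$, of $dz_{\mathsf T}=dy$ and $dz_{\mathsf D}=\zeta\,dy$. Then, for all coefficients $c_v$,*
$$\max_{|v|\le s}|c_v|\le CL^p\Big\|\sum_{|v|\le s}c_vJ_v^\zeta\Big\|_\infty .$$

*Proof.* Write $\lesssim$ for inequality up to a factor $CL^p$, where $C$ and $p$ depend only on $s,\alpha,\theta$ and may change between occurrences. By homogeneity, assume $\max|c_v|=1$. Set $c_v=0$ for $|v|>s$, and define $P_v=\sum_{v'}c_{v'v}J^\zeta_{v'}$. Then
$$P_v(0)=c_v,\qquad P_v'=P_{\mathsf Tv}+\zeta P_{\mathsf Dv}.$$
Since $|\zeta|\le L$, the supremum norms and Lipschitz constants of all the $P_v$ are $\lesssim1$. The $\alpha$-Hölder constants of all the $P_v'$ are therefore also $\lesssim1$.

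Suppose $\|P_v\|_\infty\le e$, where $0<e\le1$. Every interval of length $l$ contains a point where $|P_v'|\le2e/l$. Hence $\|P_v'\|_\infty\lesssim e/l+l^\alpha$. Taking $l=e^{1/(1+\alpha)}$ gives
$$\|P_v'\|_\infty\lesssim e_1:=e^{\alpha/(1+\alpha)}.$$

Fix $y$ and an interval $I\ni y$ of length $e_1$. On $I$, the function $P_{\mathsf Tv}(y)+\zeta(\cdot)P_{\mathsf Dv}(y)$ differs from $P_v'$ by $\lesssim e_1$. Its oscillation therefore satisfies $|P_{\mathsf Dv}(y)|\operatorname{osc}_I\zeta\lesssim e_1$. It follows that $\|P_{\mathsf Dv}\|_\infty\lesssim e_1^{1-\theta}$. The same bound follows for $P_{\mathsf Tv}=P_v'-\zeta P_{\mathsf Dv}$.

With $\nu=\alpha(1-\theta)/(1+\alpha)$, we have shown that
$$\max(\|P_{\mathsf Tv}\|_\infty,\|P_{\mathsf Dv}\|_\infty)\lesssim\|P_v\|_\infty^\nu .$$
This also holds trivially when $\|P_v\|_\infty>1$. Iterating gives $|c_v|\le\|P_v\|_\infty\lesssim\|P_\emptyset\|_\infty^{\nu^{|v|}}$. Choose $v$ with $|c_v|=1$ and raise both sides to the power $\nu^{-|v|}$. This yields $1\lesssim\|P_\emptyset\|_\infty$, as required. ∎

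**Proof of Theorem 4(i).** On $\mathcal E$, the measure $dy+dx_0+d\hat x_0$ gives $[t,t+b]$ mass at most $\ell_t$. Substitute (4) into itself $s+1$ times. The remainder is a sum of iterated integrals of order $s+1$ whose integrands are bounded by $K$. For $u\in[t,t+b]$ this gives
$$\Big|x_1(u)-\sum_{|v|\le s}vx_1(t)\,J_v(t,u)\Big|\le K\sum_{|v|=s+1}J_v(t,u)\le\frac{K\ell_t^{s+1}}{(s+1)!}. \tag{D.1}$$

To compare $J_v$ with $\hat J_v$ when $|v|=k$, replace the $k$ integrators one at a time. In each resulting term, integrate first against $d(x_0-\hat x_0)$ between the neighbouring variables. That integral has modulus at most $2\delta$. Summed over the other letters, the remaining ordered integral is at most $\ell_t^{k-1}/(k-1)!$. Hence
$$\sum_{|v|\le s}|J_v-\hat J_v|\le2\delta\sum_{k\ge1}\frac{k\ell_t^{k-1}}{(k-1)!}=2\delta(1+\ell_t)e^{\ell_t}. \tag{D.2}$$
Combining (D.1), (D.2) and $|\hat x_1-x_1|\le\delta$ proves (i). ∎

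**Proof of Theorem 4(ii).** On $\mathcal E$ we have $\ell_t\le(7+2\sup h_0)b$, so $\epsilon_t\le C\delta$. Let $c\in\mathcal C_t$, and put $\Delta_v=c_v-vx_1(t)$. By (i) and (D.2),
$$\sup_{u\in[t,t+b]}\Big|\sum_{|v|\le s}\Delta_vJ_v(t,u)\Big|\le4\epsilon_t\le C\delta. \tag{D.3}$$

Take $p$ from Lemma 3 with $\alpha=H/2$ and $\theta=(1+H)/2$. Then choose
$$\eta=\min\{H/2,\ (1-H)/2,\ (1-H)/p\}.$$
By Assumption 6, the function $\zeta(y)=b^{-H}\{h_0(t+by)-h_0(t)\}$ satisfies the hypotheses of Lemma 3 with $L=C_\eta b^{-\eta}$.

Under the substitution $u=t+by$,
$$dz_{\mathsf T}=b\,dy,\qquad dz_{\mathsf D}=bh_0(t)\,dy+b^{1+H}\zeta\,dy .$$
The inverse of this linear change of integrators has norm at most $Cb^{-1-H}$. The change preserves word length, and acts on words of length $k$ by its $k$th tensor power.

Rewrite the sum in (D.3) in terms of the $J_v^\zeta$. By Lemma 3, the new coefficients are at most $Cb^{-p\eta}\delta$. Transforming back gives, for $|v|=k\ge1$,
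$$|\Delta_v|\le Cb^{-(1+H)k-(1-H)}\delta\le Cb^{-2k}\delta=C\delta^{1-2k/(s+1)}.\qquad∎$$

**Proof of Theorem 5.** Theorem 2 and (6) give $\mathsf T^dR=\sum_k\beta_k\mathsf T^kR$. Each $\mathsf D_j$ obeys the product rule and annihilates smooth functions of time. Applying $\mathsf D_0,\dots,\mathsf D_{d-1}$ therefore gives $G\beta=g_d$.

The entries of $G$ and $g_d$ are integer combinations of functions $vx_1$ with $1\le|v|\le2d+1$. These functions are Lipschitz. By Theorem 4, the piecewise constant estimates have uniform error $O(\delta_*)$, where $\delta_*=\delta^{1-(4d+2)/(s+1)}$.

The matrix $G$ is continuous and has full rank, so its least singular value is bounded away from zero. Hence $\sup_t|\hat\beta-\beta|=O(\delta_*)$ for small $\delta$. The initial values also have error $O(\delta_*)$. Since $r(0,\cdot)$ solves (6), Grönwall's inequality gives the stated bound.

For the lower bound, fix any $\lambda$ for which $\lambda/2$ satisfies Assumption 6. Take $Z=1/2$ and $X(t)=(1+zt)/2$ for small $z$. Then $w(0)=z$ and $\mathrm{VE}^{\rm challenge}(u)=-zu$. The vaccine hazard is $\lambda(t)(1+zt)/2$, so the Kullback–Leibler divergence from the model with $z=0$ is $O(z^2)$ per participant. Le Cam's two-point argument, with $z$ a small multiple of $n^{-1/2}$, completes the proof. ∎

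## Appendix E. Verification of the assumptions

**Markov models.** Let $\pi$ be the initial law of the immune state, and let $P(t,u)$ be its transition matrix under isolation. Let $B$ be the substochastic matrix of probabilities of surviving a contact and moving to a new state. Then
$$q_a(t_1,\dots,t_k)=\pi^\top P(0,t_1)B\,P(t_1,t_2)B\cdots P(t_{k-1},t_k)B\,\mathbf 1 .$$
Each $t_i$ occurs in at most two factors, so smooth transition rates give Assumption 3. Constant rates make $q_a(u)$ analytic, and hence also the challenge effect.

**Diffusion-driven epidemics.** Let $\log\lambda$ be an Itô process. Suppose that along almost every path its drift is bounded and its volatility is bounded away from zero and infinity.

First consider Brownian motion on a bounded interval. Hölder continuity gives the upper bound in Assumption 6 with $H=1/2$. For the lower bound, divide a dyadic interval of length $l\le1$ into $\lceil l^{-2\eta}\rceil$ equal parts. The increments are independent, with standard deviation at least $l^{1/2+\eta}/\sqrt2$. The probability that all have modulus below $l^{1/2+\eta}$ is at most $\exp(-c\,l^{-2\eta})$, for some $c>0$. This is summable over dyadic intervals. Every interval contains a dyadic interval of comparable length, so the Borel–Cantelli lemma gives the lower bound.

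By the Dambis–Dubins–Schwarz theorem, $\log h_0=\log\lambda+\log m_0$ is a Brownian motion under a bi-Lipschitz time change, plus a Lipschitz function. For $\eta<1/2$, these operations and exponentiation preserve both bounds on short intervals. Adjusting the constants extends the bounds to all intervals and all $\eta$. Thus Assumptions 6 and 4 hold almost surely.

**Proof of Proposition 1.**

(a) We have $\rho_a(t,u)=\theta_a(u)E[V_a(N_t,U)\mid Y_t=0,A=a]$. Every curve $r(t,\cdot)$ is therefore a multiple of $\theta_1/\theta_0$, and solves (6) with $\beta_0=\{\log(\theta_1/\theta_0)\}'$. The first entry of $G$ is $R>0$.

(b) Every curve $r(t,\cdot)=E_t[X(\cdot)]/m_0(t)$ lies in the span of the $\theta_i$. By the Wronskian condition, this span is the solution space of an equation (6).

Suppose $G(t)z=0$ for a vector $z$, and put $\xi=\sum_{k<d}z_kX^{(k)}$. By (C.1), $\sum_kz_k\mathsf T^kR=M[\xi]/(S_1m_0)$. The first row of $G$ gives $M[\xi](t)=0$. The other rows then give $M[X^{(j)}\xi](t)=0$ for all $j<d$. Hence $M[\xi^2](t)=0$, that is,
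$$\sum_iZ_i\sum_kz_k\theta_i^{(k)}(t)=0\quad\text{almost surely}.$$
The condition on $(Z_1,\dots,Z_d)$ forces each inner sum to vanish. The Wronskian condition then gives $z=0$.

(c) Let $W$ be the survival weight for $X(t)=Z\,1\{t\ge V\}$, and put $Q_k(t)=E[Z^k1\{V\le t\}W(t)]$. Since $W(t)=1$ when $V\ge t$,
$$r(t,u)=\frac{Q_1(t)+E[Z]\{\Gamma(u)-\Gamma(t)\}}{S_1(t)m_0(t)},\qquad Q_k'=E[Z^k]\Gamma'-h_0Q_{k+1}/m_0 .$$
Thus every curve $r(t,\cdot)$ solves $y''=(\Gamma''/\Gamma')y'$, and the $Q_k$ belong to $\mathcal A$. Moreover $w=E[Z]\Gamma'/Q_1>0$, so $\mathsf Dw=wQ_2/(m_0Q_1)>0$. The first two rows of $G$ have determinant
$$R\,\mathsf{DT}R-\mathsf TR\,\mathsf DR=R^2\,\mathsf Dw>0 .$$
Hence $G$ has rank two. ∎
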